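\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hN}{\hat N}
\newcommand{\PH}{P_{\mathrm H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Lowering the Helstrom bound to its limit under photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In binary optical communication, non-standard coherent states can have a smaller Helstrom bound than Glauber-Sudarshan states. In this work we ask how large the gain can be at efficiency $\eta<1$. We prove that no alphabet, in any number of modes and even with shared entanglement, does better than Glauber-Sudarshan states carrying $1/(1-\eta)$ times as many photons. The factor is optimal: with entanglement and $\bar n$ photons per letter, the least error probability is $\exp[-4\eta\bar n/(1-\eta)+O(\sqrt{\bar n})]$. Without entanglement, we construct states whose error exponent exceeds that of every one-mode Gaussian alphabet, at every $\eta$, and is within a factor $1+\eta$ of the limit. For on-off keying we find the exact asymptotics of the optimum, prefactor included, and a family of non-standard coherent states which attains it.
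\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

A bit sent by optical means is carried by one of two quantum states of light. Unless these states reach the receiver with orthogonal supports, every measurement sometimes confuses them. The least probability of confusion is the \textit{Helstrom bound} \cite{holevo73,helstrom76}. It depends on the two states, so one may ask which alphabet makes it smallest for a given mean number of photons $\bar n$.

The usual reference is given by the Glauber-Sudarshan coherent states (GS-CS). Curado, Faci, Gazeau and Noguera \cite{cfgn20} compared them, for on-off keying, with the non-standard coherent states of the AN class (AN-CS) of \cite{gazeau19}. They found that several families lower the bound, and that for Susskind-Glogower states it vanishes at isolated values of $\bar n$, the first near $2$. They accounted for an efficiency $\eta<1$ by the substitution $\bar n\mapsto\eta\bar n$. This rule is exact for GS-CS but not in general, since loss turns other pure states into mixed ones.

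Later works treated receivers and phase-shift keying for non-standard states \cite{namkung21,namkung22}, as well as squeezed states \cite{cfgn22}, whose usefulness was known from \cite{paris01,chesi18}. With squeezed light the GS-CS Helstrom bound has now been passed experimentally \cite{walsh25}, and the erosion of this advantage by loss is examined in \cite{bai26}. Entangled alphabets were considered in \cite{paris02}. All these results concern particular families of states.

Limits valid for all states are scarcer. Nair \cite{nair11,nair18} bounded the fidelity of the two states obtained by sending one probe through either of two beam splitters. This covers on-off keying, whose optimum it determines up to a constant factor. However, the bound can be zero as soon as the letters differ by a phase shift. We know of no earlier positive lower bound, at arbitrary $\bar n$ and $\eta<1$, when both letters are free.

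The present study supplies such a bound. If the letters have prior probabilities $\xi_0,\xi_1$ and mean photon numbers $N_0,N_1$, then
\begin{equation}
\label{main}
\PH\ \geq\ \frac12\left(1-\sqrt{1-4\xi_0\xi_1\exp\Big[-\frac{\eta}{1-\eta}\big(\sqrt{N_0}+\sqrt{N_1}\big)^2\Big]}\right).
\end{equation}
The letters may be mixed, may occupy any number of modes, and may be prepared from entanglement shared with the receiver. In this generality the constant $\eta/(1-\eta)$ is the best possible. These two facts form our main result. The same ratio is known to limit the estimation of small phase shifts \cite{escher11}, whereas \eqref{main} concerns states which may be far apart. We also improve on the known alphabets without entanglement, although there the exact exponent remains open except for on-off keying.

In Section \ref{helstrom} we fix the model and recall the GS-CS case. In Section \ref{atten} we continue the loss channel to complex parameters and derive a trace-norm inequality. In Section \ref{universal} we prove \eqref{main} and its optimality. Section \ref{onoff} returns to the on-off setting of \cite{cfgn20}. Section \ref{sine} compares Gaussian alphabets with a non-Gaussian one, and Section \ref{conclu} concludes.

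\section{Helstrom bound in binary communication with loss}
\label{helstrom}

\subsection{Definition}
The receiver gets the state $\sigma_i$ with probability $\xi_i>0$, $i=0,1$. The Helstrom bound is
\begin{equation}
\PH=\min_{M_0+M_1=1,\ M_i\geq0}\big(\xi_0\tr M_1\sigma_0+\xi_1\tr M_0\sigma_1\big).
\end{equation}
For pure states with squared overlap $x$ it equals \cite{helstrom76}
\begin{equation}
H(x):=\tfrac12\big(1-\sqrt{1-4\xi_0\xi_1x}\big),\qquad \xi_0\xi_1x\leq H(x)\leq2\xi_0\xi_1x .
\end{equation}
Let $F=\|\sqrt{\sigma_0}\sqrt{\sigma_1}\|_1$ be the fidelity. By Uhlmann's theorem \cite{uhlmann76}, $F$ is the largest overlap of two purifications. Equivalently, for any purifications $\Phi_0,\Phi_1$,
\begin{equation}
\label{uhl}
F=\big\|\tr_{\mathrm{receiver}}|\Phi_0\rangle\langle\Phi_1|\,\big\|_1 .
\end{equation}
Access to the purifying system cannot increase the error, so
\begin{equation}
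\label{PF}
\PH\geq H(F^2).
\end{equation}

\subsection{Imperfect detection}
Let $\cF$ be the Fock space of $m$ modes $a_1,\dots,a_m$, with $m$ finite but arbitrary, and let $\hN$ be the total number operator. As in \cite{geremia04}, an efficiency $\eta$ is modelled by a beam splitter followed by an ideal receiver. Unless stated otherwise, $0<\eta<1$. With multi-indices $k\in\mathbb N^m$, define the maps $\cF\to\cF\otimes\cF$
\begin{equation}
\label{K}
K_{t,r}=\sum_k\frac{r^{|k|}}{\sqrt{k!}}\;t^{\hN}a^k\otimes|k\rangle ,\qquad
K_{t,r}^\dagger K_{t,r}=\big(|t|^2+|r|^2\big)^{\hN},
\end{equation}
where the second identity is the binomial formula. The beam splitter is the isometry $V=K_{\sqrt\eta,\sqrt{1-\eta}}$. Its two outputs define loss channels of complementary efficiencies:
\begin{equation}
\label{compl}
\tr_2VXV^\dagger=\cL_\eta(X),\qquad \tr_1VXV^\dagger=\cL_{1-\eta}(X).
\end{equation}
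Operators and maps on $\cF$ act as the identity on any additional system.

An \textit{unassisted alphabet} is a pair of states $\rho_0,\rho_1$ on $\cF$. An \textit{assisted alphabet} is a pair of states on $\cF\otimes\cR$ with the same marginal on $\cR$. Here $\cR$ is a system held by the receiver, which suffers no loss and whose energy is not counted. Every encoding performed by the sender on previously shared entanglement has this form. Unassisted alphabets are the case $\cR=\mathbb C$. In both cases
\begin{equation}
\sigma_i=\cL_\eta(\rho_i),\qquad N_i=\tr\hN\rho_i<\infty .
\end{equation}

\subsection{Helstrom bound with Glauber-Sudarshan coherent states}
Loss maps $|\alpha\rangle$ to $|\sqrt\eta\,\alpha\rangle$. The best GS-CS alphabet is therefore $\{|-\sqrt{N_0}\rangle,|\sqrt{N_1}\rangle\}$, for which
\begin{equation}
\label{GS}
\PH=H\Big(e^{-\eta(\sqrt{N_0}+\sqrt{N_1})^2}\Big).
\end{equation}
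For a family of alphabets with $N_0,N_1\leq\bar n$, at fixed $\eta$ and priors, we define the \textit{error exponent}
\begin{equation}
\label{exponent}
E=\liminf_{\bar n\to\infty}\frac{-\ln\PH}{4\bar n}.
\end{equation}
It is normalised so that GS-CS have $E=\eta$.

\section{A class of non-standard attenuators}
\label{atten}

In view of \eqref{uhl} and \eqref{compl}, we need to know how much a loss channel can shrink the trace norm of an operator. We place the channel in a holomorphic family and use Hadamard's three-lines theorem. The use of such theorems to control the inversion of binomial loss comes from the classical population recovery problem \cite{moitra13,psw17}. What is needed here in addition is a family which works for non-commuting operators and gives the sharp constant.

\subsection{Complex parameters}
Let $\cK$ be any separable Hilbert space. Call a trace-class operator $X$ on $\cF\otimes\cK$ \textit{truncated} if both $X$ and $X^\dagger$ are supported on $\hN\leq n$ for some $n$. Truncated operators are dense in the trace class. For such $X$ and $t_0,t_1,c\in\mathbb C$, define the finite sum
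\begin{equation}
\Lambda_{t_0,t_1,c}(X)=\sum_k\frac{c^{|k|}}{k!}\;t_0^{\hN}a^kX(a^\dagger)^k\,t_1^{\hN}.
\end{equation}
In particular $\cL_\lambda=\Lambda_{\sqrt\lambda,\sqrt\lambda,1-\lambda}$. We call $(t_0,t_1,c)$ \textit{admissible} if
\begin{equation}
|t_0|,|t_1|\leq1,\qquad |c|^2\leq(1-|t_0|^2)(1-|t_1|^2).
\end{equation}

\begin{prop}
\label{contr}
One has
\begin{equation}
\label{compo}
\Lambda_{t_0',t_1',c'}\circ\Lambda_{t_0,t_1,c}=\Lambda_{t_0t_0',\;t_1t_1',\;c+t_0t_1c'} .
\end{equation}
For admissible parameters, $\Lambda_{t_0,t_1,c}$ extends to a contraction of the trace class.
\end{prop}

\begin{proof}
Write $\Lambda_{t_0,t_1,c}=Se^{cJ}$ with $S(X)=t_0^{\hN}Xt_1^{\hN}$ and $J(X)=\sum_ja_jXa_j^\dagger$. Then $JS=t_0t_1SJ$, which gives \eqref{compo}. For admissible parameters we can factor $c=r_0r_1$ with $|t_i|^2+|r_i|^2\leq1$. Then
\begin{equation}
\label{dil}
\Lambda_{t_0,t_1,c}(X)=\tr_2K_{t_0,r_0}XK_{\bar t_1,\bar r_1}^\dagger .
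\end{equation}
Both operators $K$ are contractions by \eqref{K}, and a partial trace does not increase the trace norm.
\end{proof}

\subsection{A trace-norm inequality}
Let $\|X\|_1=1$. Its singular value decomposition reads $X=\sum_js_j|e_j\rangle\langle f_j|$, with orthonormal families $(e_j)$, $(f_j)$ and $\sum_js_j=1$. It defines the two states
\begin{equation}
\label{tau}
\tau_0=\sum_js_j|e_j\rangle\langle e_j|,\qquad \tau_1=\sum_js_j|f_j\rangle\langle f_j| .
\end{equation}

\begin{prop}
\label{trnorm}
If $N_i=\tr\hN\tau_i<\infty$ for $i=0,1$, then for $0<\lambda<1$
\begin{equation}
\|\cL_\lambda(X)\|_1\geq\exp\Big[-\frac{1-\lambda}{2\lambda}\big(\sqrt{N_0}+\sqrt{N_1}\big)^2\Big].
\end{equation}
\end{prop}

\begin{proof}
Put $\gamma=(1-\lambda)/\lambda$, so that $1/\lambda=1+\gamma$. Fix $\theta_0,\theta_1>0$ with $\theta_0+\theta_1=1$. For $\re\zeta\geq0$ set
\begin{equation}
\label{curve}
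t_i=\frac{\theta_i}{\theta_i+\zeta},\qquad r_i=\frac{\zeta}{\theta_i+\zeta},\qquad c=r_0r_1,\qquad Y(\zeta)=\Lambda_{t_0,t_1,c}(X).
\end{equation}

\textit{Step 1: the half-plane.} Since $|\theta_i+\zeta|^2\geq\theta_i^2+|\zeta|^2$, we have $|t_i|^2+|r_i|^2\leq1$. The parameters are thus admissible, and $\|Y(\zeta)\|_1\leq1$. For truncated $X$, $Y$ is a polynomial in $t_0,t_1,c$. In general it is a uniform limit of such polynomials, by Proposition \ref{contr}. Hence $Y$ is continuous on $\re\zeta\geq0$ and holomorphic inside, with values in the trace class.

\textit{Step 2: the line $\re\zeta=\gamma/2$.} On this line $\gamma-\zeta=\bar\zeta$, and therefore
\begin{align}
\frac{c-(1-\lambda)}{\lambda}\,(\theta_0+\zeta)(\theta_1+\zeta)
&=(1+\gamma)\zeta^2-\gamma(\zeta^2+\zeta+\theta_0\theta_1)=-\big(|\zeta|^2+\gamma\theta_0\theta_1\big),\\
\Big(1-\frac{|t_i|^2}{\lambda}\Big)\,|\theta_i+\zeta|^2
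&=|\theta_i+\zeta|^2-(1+\gamma)\theta_i^2=|\zeta|^2+\gamma\theta_0\theta_1 .
\end{align}
So $t_i'=t_i/\sqrt\lambda$ and $c'=(c-1+\lambda)/\lambda$ satisfy $|t_i'|<1$ and $|c'|^2=(1-|t_0'|^2)(1-|t_1'|^2)$. They are admissible. By \eqref{compo} and continuity, $Y(\zeta)=\Lambda_{t_0',t_1',c'}(\cL_\lambda(X))$. Hence $\|Y(\zeta)\|_1\leq\|\cL_\lambda(X)\|_1$ on the whole line. The three-lines theorem on the strip $0\leq\re\zeta\leq\gamma/2$ now gives
\begin{equation}
\label{three}
\|Y(x)\|_1\leq\|\cL_\lambda(X)\|_1^{\,2x/\gamma},\qquad 0<x<\gamma/2 .
\end{equation}

\textit{Step 3: the origin.} Let $\zeta=x\downarrow0$, so that $t_i,r_i\in(0,1)$. Let $K_i'$ be $K_{t_i,r_i}$ without its term $k=0$. Then
\[
K_i'^\dagger K_i'=(t_i^2+r_i^2)^{\hN}-t_i^{2\hN}\leq r_i^2\hN .
\]
By \eqref{dil} and the Cauchy-Schwarz inequality,
\begin{equation}
\label{rest}
\big\|Y(x)-t_0^{\hN}Xt_1^{\hN}\big\|_1\leq\sum_js_j\|K_0'e_j\|\,\|K_1'f_j\|\leq r_0r_1\sqrt{N_0N_1}=O(x^2).
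\end{equation}
Next put $G_i=1-t_i^{\hN}$, so that $0\leq G_i\leq\min(1,x\hN/\theta_i)$. Testing against the partial isometry $U=\sum_j|f_j\rangle\langle e_j|$, we obtain
\begin{equation}
\label{test}
\big\|t_0^{\hN}Xt_1^{\hN}\big\|_1\geq\re\tr\big(Ut_0^{\hN}Xt_1^{\hN}\big)
=1-\tr\tau_0G_0-\tr\tau_1G_1+\re\sum_js_j\langle f_j|G_1UG_0|e_j\rangle .
\end{equation}
The last sum is at most $(\tr\tau_0G_0^2\;\tr\tau_1G_1^2)^{1/2}$ in modulus. Now $G_i^2/x\leq\hN/\theta_i$, and $G_i^2/x\to0$ on each eigenspace of $\hN$. By dominated convergence $\tr\tau_iG_i^2=o(x)$. Thus \eqref{rest} and \eqref{test} yield
\begin{equation}
\label{slope}
\|Y(x)\|_1\geq1-x\Big(\frac{N_0}{\theta_0}+\frac{N_1}{\theta_1}\Big)-o(x).
\end{equation}

\textit{Step 4: comparison.} By \eqref{three} and \eqref{slope}, $\cL_\lambda(X)\neq0$. Taking logarithms, dividing by $x$ and letting $x\downarrow0$, we find
\[
\ln\|\cL_\lambda(X)\|_1\geq-\frac\gamma2\Big(\frac{N_0}{\theta_0}+\frac{N_1}{\theta_1}\Big).
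\]
The infimum of the bracket over $\theta_0+\theta_1=1$ is $(\sqrt{N_0}+\sqrt{N_1})^2$.
\end{proof}

\section{Helstrom bound for arbitrary states versus GS-CS}
\label{universal}

\subsection{The universal limit}

\begin{prop}
\label{converse}
Every alphabet, assisted or not, in any number of modes, satisfies
\begin{equation}
\label{fid}
F^2\geq\exp\Big[-\frac{\eta}{1-\eta}\big(\sqrt{N_0}+\sqrt{N_1}\big)^2\Big],
\end{equation}
and hence the inequality \eqref{main}.
\end{prop}

\begin{proof}
Let $\sum_js_j|j\rangle\langle j|$, with $s_j>0$, be the spectral decomposition of the common marginal on $\cR$. Purifications of $\rho_0,\rho_1$ in $(\cF\otimes\cK)\otimes\cR$ then have the Schmidt forms
\[
\Psi_0=\sum_j\sqrt{s_j}\,e_j\otimes|j\rangle,\qquad \Psi_1=\sum_j\sqrt{s_j}\,f_j\otimes|j\rangle ,
\]
with orthonormal families $(e_j)$ and $(f_j)$. The operator $X=\tr_{\cR}|\Psi_0\rangle\langle\Psi_1|=\sum_js_j|e_j\rangle\langle f_j|$ has trace norm $1$. Its states \eqref{tau} are marginals of $\Psi_0$ and $\Psi_1$, so their mean photon numbers are $N_0$ and $N_1$.

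The vectors $V\Psi_i$ purify the $\sigma_i$, and the receiver holds $\cR$ and the first output of $V$. By \eqref{uhl} and \eqref{compl}, $F=\|\cL_{1-\eta}(X)\|_1$. Proposition \ref{trnorm} with $\lambda=1-\eta$ gives \eqref{fid}, and \eqref{PF} gives \eqref{main}.
\end{proof}

The right-hand side of \eqref{main} is the GS-CS value \eqref{GS} at photon numbers $N_i/(1-\eta)$. Thus, whatever error probability is required, \textit{non-standard states and entanglement together save at most a fraction $\eta$ of the photons needed with GS-CS}. In particular the Helstrom bound never vanishes for $\eta<1$.

If only the average $\xi_0N_0+\xi_1N_1\leq\bar n$ is constrained, the Cauchy-Schwarz inequality gives $(\sqrt{N_0}+\sqrt{N_1})^2\leq\bar n/(\xi_0\xi_1)$. For equal priors this is $4\bar n$, as under the constraint $N_0,N_1\leq\bar n$.

\subsection{Optimality}
The limit is reached by the dense-coding alphabet of \cite{braunstein00,paris02}, with a two-mode squeezer at the receiver, a device used in \cite{guha09} for target detection. These ingredients are known. The new point is that no other scheme has a larger exponent.

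\begin{prop}
\label{assisted}
For $0\leq s\leq\min(N_0,N_1)$ there is an assisted one-mode alphabet with mean photon numbers $N_0,N_1$ and
\begin{equation}
\label{EA}
\PH\leq H\left(\exp\Big[-\frac{\eta\,(\sqrt{N_0-s}+\sqrt{N_1-s})^2}{1-\eta+\eta/(1+s)}\Big]\right).
\end{equation}
Consequently, the infimum over all assisted alphabets with $N_0,N_1\leq\bar n$ satisfies
\begin{equation}
\label{EAexact}
-\ln\inf\PH=\frac{4\eta\,\bar n}{1-\eta}+O(\sqrt{\bar n}),\qquad \bar n\to\infty .
\end{equation}
\end{prop}

\begin{proof}
The parties share the state $\sqrt{1-t^2}\sum_nt^n|n\rangle\otimes|n\rangle$ with $t^2=s/(1+s)$. It is annihilated by $a-ta_{\cR}^\dagger$. The sender displaces the mode $a$ by $\alpha_0=-\sqrt{N_0-s}$ or $\alpha_1=\sqrt{N_1-s}$. The resulting state $\Psi_i$ has $s+\alpha_i^2=N_i$ photons in that mode.

Let $b$ be the received mode. From $bV=\sqrt\eta\,Va$ we get
\[
\tilde b\,V\Psi_i=\frac{\sqrt\eta\,\alpha_i}{\sqrt{1-\eta t^2}}\,V\Psi_i,\qquad
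\tilde b:=\frac{b-\sqrt\eta\,t\,a_{\cR}^\dagger}{\sqrt{1-\eta t^2}} .
\]
The operator $\tilde b$ is an output mode of a two-mode squeezer acting on $b$ and $a_{\cR}$. By the eigenvalue equation, this mode is in a pure GS-CS. Its optimal measurement gives \eqref{EA}, since $1-\eta t^2=1-\eta+\eta/(1+s)$. The choice $N_0=N_1=\bar n$, $s=\sqrt{\bar n}$, together with Proposition \ref{converse}, gives \eqref{EAexact}.
\end{proof}

\section{Mandel parameter and Helstrom bound for optimal on-off keying}
\label{onoff}

In this section, as in \cite{cfgn20}, the alphabet is unassisted, $\rho_0$ is the vacuum, and $\rho_1$ has mean photon number $\bar n$.

\subsection{Two-level AN-CS}
An AN-CS family has the form $|\alpha;\mathsf h\rangle=\sum_n\alpha^nh_n(u)|n\rangle$, with $u=|\alpha|^2$ and real $h_n$. The states must be normalised, $\bar n(u)$ must be strictly increasing, and there must be a positive weight $w$ with $\int w(u)u^nh_n(u)^2\,\mathrm du=1$ for all $n$. The last condition is the resolution of the identity. We choose the continuous functions $h_n\geq0$ defined by
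\begin{equation}
\label{hat}
u^nh_n(u)^2=\max(0,\,1-|u-n|),\qquad u\geq0 .
\end{equation}
Each state involves at most two neighbouring number states. It is normalised and has $\bar n(u)=u$. The weight
\[
w(u)=3(1-u)\quad(0\leq u<1),\qquad w(u)=1\quad(u\geq1)
\]
solves the moment problem, because $\int_0^13(1-u)^2\,\mathrm du=1$ and $\int_0^13u(1-u)\,\mathrm du=\frac12$. Hence \eqref{hat} defines AN-CS. With $\{\bar n\}$ the fractional part of $\bar n$, their Mandel parameter is $Q_M=\{\bar n\}(1-\{\bar n\})/\bar n-1$, so they are sub-Poissonian for all $\bar n>0$.

For $0<\eta\leq1$ let
\begin{equation}
\ell_\eta(\bar n)=(1-\eta)^{\lfloor\bar n\rfloor}\big(1-\eta\{\bar n\}\big)
\end{equation}
be the piecewise linear interpolation of $n\mapsto(1-\eta)^n$, with $0^0=1$. It is convex. If $\rho_1$ has the photon distribution $(p_n)$, Jensen's inequality gives
\begin{equation}
\label{jensen}
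F^2=\langle0|\sigma_1|0\rangle=\sum_np_n(1-\eta)^n\geq\ell_\eta(\bar n),
\end{equation}
with equality for \eqref{hat}. This convexity argument and the two-level distribution are taken from \cite{nair11,nair18}.

\subsection{Perfect detection}
For $\eta=1$, it follows at once from \eqref{PF} and \eqref{jensen} that the minimum of $\PH$ over all $\rho_1$ is $H(\max(0,1-\bar n))$, and that the family \eqref{hat} attains it. Its Helstrom bound vanishes on the whole half-line $\bar n\geq1$. No state gives zero for $\bar n<1$.

\subsection{Imperfect detection}
For $\eta<1$, \eqref{jensen} shows that the zeros found in \cite{cfgn20} disappear. It also places the optimum between $\xi_0\xi_1\ell_\eta(\bar n)$ and $\xi_1\ell_\eta(\bar n)$. We now show that the upper value is asymptotically exact.

\begin{prop}
\label{ook}
Fix $0<\eta<1$ and the priors. The infimum over all states $\rho_1$ of mean photon number $\bar n$, in any number of modes, is
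\begin{equation}
\inf\PH=\xi_1\,\ell_\eta(\bar n)\,\big(1-O(\bar n^{-1/4})\big).
\end{equation}
The AN-CS \eqref{hat} with direct photon counting give the error probability $\xi_1\ell_\eta(\bar n)$.
\end{prop}

\begin{proof}
Write $\ell=\ell_\eta(\bar n)$ and $z=\langle0|\sigma_1|0\rangle\geq\ell$. Deciding $0$ when no photon is counted gives the error $\xi_1z$. This proves the last claim and the upper bound.

For any POVM, inserting $M_0+M_1=1$ in $\sqrt z=\|\sqrt{\sigma_1}\,|0\rangle\|$ gives
\[
\sqrt z\leq\sqrt{\tr M_0\sigma_1}+\sqrt{\|\sigma_1\|\,\langle0|M_1|0\rangle},
\]
where $\|\sigma_1\|$ is the operator norm. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{opn}
\PH\geq\frac{\xi_1z}{1+\xi_1\|\sigma_1\|/\xi_0}.
\end{equation}
If $z\geq\ell/\xi_0$, then \eqref{PF} already gives $\PH\geq\xi_1\ell$. So it suffices to show that $z<\ell/\xi_0$ implies $\|\sigma_1\|=O(\bar n^{-1/4})$.

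Put $\mu=-\ln(1-\eta)$. Using $\max(y,0)\leq e^y$ and $\ell\leq(1-\eta)^{\bar n-1}$, we find
\[
\sum_np_n|n-\bar n|=2\sum_np_n\max(\bar n-n,0)\leq\frac2\mu\,z\,e^{\mu\bar n}\leq\frac{2}{\mu\,\xi_0(1-\eta)}=:C .
\]
Let $\Pi_n$ project on $\hN=n$, and let $\Pi$ project on $|\hN-\bar n|>W$, where $W=\bar n^{1/4}$. Markov's inequality gives $\tr\Pi\rho_1\leq C/W$. A positive operator divided into $q\times q$ blocks is at most $q$ times its block-diagonal part. Applying this twice,
\[
\rho_1\leq2\,\Pi\rho_1\Pi+2(2W+1)\sum_{|n-\bar n|\leq W}\Pi_n\rho_1\Pi_n .
\]
The operator $\cL_\eta(\Pi_n\rho_1\Pi_n)$ commutes with $\hN$. Its $k$-photon block has trace $p_n\binom nk\eta^k(1-\eta)^{n-k}\leq C'p_n/\sqrt n$, where $C'$ depends only on $\eta$. Therefore
\[
\|\sigma_1\|\leq\frac{2C}{W}+\frac{2(2W+1)C'}{\sqrt{\bar n-W}}=O(\bar n^{-1/4}).\qedhere
\]
\end{proof}

\section{Helstrom bound for Gaussian states and for displaced sine states}
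\label{sine}

We now let both letters vary, in one mode and without entanglement, under the constraint $N_0,N_1\leq\bar n$.

\subsection{Gaussian states}
We first bound all Gaussian alphabets, including the squeezed ones of \cite{paris01,chesi18,cfgn22,walsh25,bai26}. The two letters may be mixed and may be squeezed differently. We use the quadratures $a+a^\dagger$ and $\mathrm i(a^\dagger-a)$, so that the vacuum has covariance matrix $I$. The following facts are standard \cite{weedbrook12}. Loss multiplies the mean by $\sqrt\eta$ and maps the covariance $\Gamma$ to $\eta\Gamma+(1-\eta)I$. The covariances of pure states are the positive matrices of determinant $1$. Two pure states with covariances $\Gamma_0,\Gamma_1$ and difference of means $\delta$ have the squared overlap
\begin{equation}
\label{gover}
\frac{2}{\sqrt{\det(\Gamma_0+\Gamma_1)}}\exp\Big[-\tfrac12\,\delta^{T}(\Gamma_0+\Gamma_1)^{-1}\delta\Big].
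\end{equation}

\begin{prop}
\label{gauss}
Every unassisted one-mode Gaussian alphabet with $N_0,N_1\leq\bar n$ satisfies
\begin{equation}
\PH\geq\frac{\xi_0\xi_1}{2+4\bar n}\,e^{-4\bar n\,g(\eta)},\qquad
g(\eta):=\max\Big(\frac{2\eta}{2-\eta},\ \frac{\eta}{1-\eta^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $C_i$ be the covariance of $\sigma_i$, so that $\tr C_i\leq2+4\bar n$. Write the difference of the output means as $d\,\mathbf e$, with $\mathbf e$ a unit vector and $d^2\leq16\eta\bar n$. Put
\[
v_i=\frac1{\mathbf e^TC_i^{-1}\mathbf e},\qquad s_i=\sqrt{v_i\Big(1-\frac1{\det C_i}\Big)},\qquad \Gamma_i=C_i-s_i^2\,\mathbf e\mathbf e^T .
\]
Then $C_i\geq v_i\,\mathbf e\mathbf e^T$, $\Gamma_i>0$ and $\det\Gamma_i=1$. Thus $\sigma_i$ is an average of pure states of covariance $\Gamma_i$, shifted from the mean of $\sigma_i$ by $(-1)^is_iZ\mathbf e$, with $Z$ a standard normal variable.

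Use the same $Z$ for both letters. Revealing it to the receiver cannot increase the error. So $\PH$ is at least $\xi_0\xi_1$ times the average of \eqref{gover} over $Z$. This average is a Gaussian convolution, and we get
\begin{equation}
\label{gconv}
\PH\geq\frac{2\xi_0\xi_1}{\sqrt{\det\Sigma}}\exp\Big[-\frac{d^2}2\,\mathbf e^T\Sigma^{-1}\mathbf e\Big],\qquad
\Sigma=\Gamma_0+\Gamma_1+(s_0+s_1)^2\mathbf e\mathbf e^T=C_0+C_1+2s_0s_1\mathbf e\mathbf e^T .
\end{equation}
Since $s_i^2\leq\tr C_i$, we have $\sqrt{\det\Sigma}\leq\frac12\tr\Sigma\leq2(2+4\bar n)$. Moreover $\Sigma\geq T\,\mathbf e\mathbf e^T$ with $T=v_0+v_1+2s_0s_1$, and so $\mathbf e^T\Sigma^{-1}\mathbf e\leq1/T$.

It remains to bound $T$. The covariance of $\rho_i$ dominates a pure one, with eigenvalues $1-x_i$ and $1/(1-x_i)$ for some $x_i\in[0,1)$. Hence
\[
v_i\geq1-\eta x_i,\qquad
\det C_i\geq(1-\eta x_i)\Big(1-\eta+\frac\eta{1-x_i}\Big)=1+\frac{\eta(1-\eta)x_i^2}{1-x_i}.
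\]
It follows that $s_i^2\geq\eta(1-\eta)x_i^2/[1-(1-\eta)x_i]\geq\eta(1-\eta)x_i^2$. Therefore
\[
T\geq2-\eta(x_0+x_1)+2\eta(1-\eta)x_0x_1\geq\min\big(2-\eta,\ 2-2\eta^2\big)=\frac{2\eta}{g(\eta)},
\]
because a function affine in each variable takes its minimum on $[0,1]^2$ at a corner. Inserting these bounds in \eqref{gconv} ends the proof.
\end{proof}

\subsection{Displaced sine states}
Loss never increases the photon number, so an upper edge in a photon distribution survives attenuation. To exploit this, we put the two letters on concentric arcs in phase space and then move the origin to a point between the arcs, which saves energy. We use the sine amplitudes of \cite{summy90}, shifted upwards in photon number:
\begin{equation}
|n;L\rangle=\sum_{j=1}^Lc_j\,|n+j\rangle,\qquad c_j=\sqrt{\frac2{L+1}}\,\sin\frac{\pi j}{L+1},\qquad \sum_{j=1}^{L-1}c_jc_{j+1}=\cos\frac\pi{L+1}.
\end{equation}
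These are number-squeezed states, akin to the crescent states of \cite{kitagawa86}. Let $D(\beta)$ be the displacement operator. Define
\begin{equation}
\label{eeta}
e(\eta)=\sup_{0<r<\sqrt\eta}\frac{S(r^2\|\eta)}{(1-r)^2},\qquad
S(p\|\eta)=p\ln\frac p\eta+(1-p)\ln\frac{1-p}{1-\eta}.
\end{equation}

\begin{prop}
\label{achieve}
For $0<r<\sqrt\eta$ there are alphabets $\{D(-\beta)|n_0;L\rangle,\ D(-\beta)|n_1;L\rangle\}$ with $N_0,N_1\leq\bar n$ and error exponent $E\geq S(r^2\|\eta)/(1-r)^2$. A displacement followed by photon counting achieves this exponent.
\end{prop}

\begin{proof}
In the state $|n;L\rangle$ one has $\langle\hN\rangle\leq n+L$ and $\langle a\rangle\geq\sqrt n\,(1-\pi^2/(2L^2))$. For $\beta>0$, the mean photon number of $D(-\beta)|n;L\rangle$ is thus
\begin{equation}
\label{energy}
\langle\hN\rangle-2\beta\langle a\rangle+\beta^2\leq(\sqrt n-\beta)^2+L+\frac{\pi^2\beta\sqrt n}{L^2}.
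\end{equation}
Choose
\[
\delta=\sqrt{\bar n}-1,\quad \beta=\frac{1+r}{1-r}\,\delta,\quad n_0=\lceil(\beta-\delta)^2\rceil,\quad n_1=\lfloor(\beta+\delta)^2\rfloor,\quad L=\lceil\bar n^{1/3}\rceil .
\]
For large $\bar n$ we have $|\sqrt{n_i}-\beta|\leq\delta$, and \eqref{energy} gives $N_i\leq\delta^2+O(\bar n^{1/3})\leq\bar n$.

The receiver applies $D(\sqrt\eta\,\beta)$, which leaves the state $\cL_\eta(|n_i;L\rangle\langle n_i;L|)$. It then counts photons and decides $0$ if there are at most $n_0+L$. The letter $0$ is never misread. For the letter $1$, the count is a mixture of binomial variables with more than $n_1$ trials and success probability $\eta$. Since $p:=(n_0+L)/n_1\to r^2<\eta$, the Chernoff bound for the binomial tail gives
\[
\PH\leq\xi_1\,e^{-n_1S(p\|\eta)}
\]
for large $\bar n$. Finally $n_1/(4\bar n)\to(1-r)^{-2}$.
\end{proof}

\subsection{Comparison}

\begin{prop}
\label{compare}
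For every $0<\eta<1$,
\begin{equation}
e(\eta)>\max\Big(-\ln(1-\eta),\ \frac\eta{1-\eta^2}\Big)\geq g(\eta).
\end{equation}
Hence displaced sine states have a strictly larger error exponent than all unassisted one-mode Gaussian alphabets, and they come within a factor $1+\eta$ of the universal limit $\eta/(1-\eta)$.
\end{prop}

\begin{proof}
As $r\to0$, $S(r^2\|\eta)=-\ln(1-\eta)+O(r^2|\ln r|)$, while $(1-r)^{-2}\geq1+2r$. So $e(\eta)>-\ln(1-\eta)$. Also
\[
-\ln(1-\eta)=2\operatorname{artanh}\frac\eta{2-\eta}>\frac{2\eta}{2-\eta}.
\]

Next take $r=\eta^2$. We must show that $S(\eta^4\|\eta)>\eta(1-\eta^2)$. Put $q=1+\eta+\eta^2$ and $y=1+\eta q$. We use $\eta\ln\eta\geq\eta-1$ and the classical inequality
\[
y\ln y\geq y-1+\frac{3(y-1)^2}{2(y+2)} .
\]
(The difference of its two sides vanishes with its derivative at $y=1$, and has second derivative $1/y-27/(y+2)^3\geq0$.) These give
\[
\frac{S(\eta^4\|\eta)}{1-\eta}=y\ln y+\frac{3\eta^4\ln\eta}{1-\eta}\geq y\ln y-3\eta^3
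\geq\eta(1+\eta)+\frac{\eta^2\,(3q^2-4\eta^2q-12\eta)}{2(3+\eta q)} .
\]
The last term is positive, because $3q^2-4\eta^2q-12\eta=3(1-\eta)^2+2\eta^2+\eta^3(2-\eta)$.
\end{proof}

The table evaluates the above formulas for the exponent \eqref{exponent} at two efficiencies.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Alphabet & Exponent $E$ & $\eta=1/2$ & $\eta=9/10$\\
\hline
GS-CS & $\eta$ & $0.5$ & $0.9$\\
One-mode Gaussian, unassisted & $\leq g(\eta)$ & $\leq0.67$ & $\leq4.74$\\
Displaced sine states, $r=\eta^2$ & $\geq S(\eta^4\|\eta)/(1-\eta^2)^2$ & $\geq0.81$ & $\geq6.02$\\
Optimum over all assisted alphabets & $\eta/(1-\eta)$ & $1$ & $9$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}
\label{conclu}

We have determined how far the Helstrom bound can be lowered under photon loss. At every energy, no alphabet does better than GS-CS with $\eta$ replaced by $\eta/(1-\eta)$, and with shared entanglement this exponent is attained. For the on-off keying of \cite{cfgn20}, a single AN-CS family is exactly optimal at $\eta=1$, where its error vanishes for all $\bar n\geq1$, and asymptotically optimal at every $\eta<1$.

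When both letters are free and no entanglement is shared, one-mode Gaussian states are not optimal at any efficiency $0<\eta<1$. We have not found the best exponent $E_*$ for this case, but we have shown that
\[
\frac{\eta}{1-\eta^2}<e(\eta)\leq E_*\leq\frac{\eta}{1-\eta}.
\]
Closing this gap, and finding a practical preparation of the displaced sine states, are natural next steps.

\begin{thebibliography}{99}

\bibitem[Holevo 1973]{holevo73} A.~S. Holevo, Statistical decision theory for quantum systems, \textit{J. Multivariate Anal.} \textbf{3} (1973) 337.

\bibitem[Helstrom 1976]{helstrom76} C.~W. Helstrom, \textit{Quantum Detection and Estimation Theory}, Academic Press, New York, 1976.

\bibitem[Curado et al 2020]{cfgn20} E.~M.~F. Curado, S. Faci, J.-P. Gazeau, and D. Noguera, Lowering Helstrom Bound with non-standard coherent states, arXiv:2010.00171.

\bibitem[Gazeau 2019]{gazeau19} J.-P. Gazeau, Coherent states in Quantum Optics: An oriented overview, in \textit{Integrability, Supersymmetry and Coherent States}, Springer, 2019, 69--101.

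\bibitem[Namkung-Kim 2021]{namkung21} M. Namkung and J.~S. Kim, Indirect measurement for optimal quantum communication enhanced by binary non-standard coherent states, arXiv:2112.02312.

\bibitem[Namkung-Kim 2022]{namkung22} M. Namkung and J.~S. Kim, Enhanced optimal quantum communication by generalized phase shift keying coherent signal, arXiv:2112.14425.

\bibitem[Curado et al 2022]{cfgn22} E.~M.~F. Curado, S. Faci, J.-P. Gazeau, and D. Noguera, Helstrom bound for squeezed coherent states in binary communication, \textit{Entropy} \textbf{24} (2022) 220.

\bibitem[Paris 2001]{paris01} M.~G.~A. Paris, Nearly ideal binary communication in squeezed channels, arXiv:quant-ph/0104057.

\bibitem[Chesi et al 2018]{chesi18} G. Chesi, S. Olivares, and M.~G.~A. Paris, Squeezing-enhanced phase-shift-keyed binary communication in noisy channels, arXiv:1710.09577.

\bibitem[Walsh et al 2025]{walsh25} A. Walsh \textit{et al.}, All-Gaussian state discrimination beyond the coherent Helstrom bound, arXiv:2510.20096.

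\bibitem[Bai et al 2026]{bai26} E. Bai \textit{et al.}, Near-optimal discrimination of displaced squeezed binary signals using displacement, inverse-squeezing, and photon-number-resolving detection, arXiv:2601.09073.

\bibitem[Paris 2002]{paris02} M.~G.~A. Paris, Binary communication in entangled channels, arXiv:quant-ph/0210014.

\bibitem[Nair 2011]{nair11} R. Nair, Discriminating quantum optical beam splitter channels with number-diagonal-signal states: Applications to quantum reading and target detection, arXiv:1105.4063.

\bibitem[Nair 2018]{nair18} R. Nair, Quantum-limited loss sensing: Multiparameter estimation and Bures distance between loss channels, arXiv:1804.02211.

\bibitem[Escher et al 2011]{escher11} B.~M. Escher, R.~L. de Matos Filho, and L. Davidovich, General framework for estimating the ultimate precision limit in noisy quantum-enhanced metrology, \textit{Nat. Phys.} \textbf{7} (2011) 406.

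\bibitem[Uhlmann 1976]{uhlmann76} A. Uhlmann, The ``transition probability'' in the state space of a $*$-algebra, \textit{Rep. Math. Phys.} \textbf{9} (1976) 273.

\bibitem[Geremia 2004]{geremia04} J.~M. Geremia, Distinguishing between optical coherent states with imperfect detection, \textit{Phys. Rev. A} \textbf{70} (2004) 062303.

\bibitem[Moitra-Saks 2013]{moitra13} A. Moitra and M. Saks, A polynomial time algorithm for lossy population recovery, \textit{Proc. FOCS} (2013).

\bibitem[Polyanskiy et al 2017]{psw17} Y. Polyanskiy, A.~T. Suresh, and Y. Wu, Sample complexity of population recovery, \textit{Proc. COLT} (2017).

\bibitem[Braunstein-Kimble 2000]{braunstein00} S.~L. Braunstein and H.~J. Kimble, Dense coding for continuous variables, \textit{Phys. Rev. A} \textbf{61} (2000) 042302.

\bibitem[Guha-Erkmen 2009]{guha09} S. Guha and B.~I. Erkmen, Gaussian-state quantum-illumination receivers for target detection, \textit{Phys. Rev. A} \textbf{80} (2009) 052310.

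\bibitem[Weedbrook et al 2012]{weedbrook12} C. Weedbrook \textit{et al.}, Gaussian quantum information, \textit{Rev. Mod. Phys.} \textbf{84} (2012) 621.

\bibitem[Summy-Pegg 1990]{summy90} G.~S. Summy and D.~T. Pegg, Phase optimized quantum states of light, \textit{Opt. Commun.} \textbf{77} (1990) 75.

\bibitem[Kitagawa-Yamamoto 1986]{kitagawa86} M. Kitagawa and Y. Yamamoto, Number-phase minimum-uncertainty state with reduced number uncertainty in a Kerr nonlinear interferometer, \textit{Phys. Rev. A} \textbf{34} (1986) 3974.

\end{thebibliography}
\end{document}
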